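\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\A{{\mathcal A}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RR{{\mathbb R}}
\newcommand\Sh{{\mathfrak s}}
\newcommand\step[1]{\medskip\noindent\textit{Step #1.}}

\title{The Bochner problem for discrete hypergeometric weights in an arbitrary number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the weights $z^u/u!$ on the finite sets $\{u:Au=b\}$ whose orthogonal polynomials are eigenfunctions of a symmetric difference operator with nonnegative coefficients of degree at most two. Nothing is assumed about the number of variables, the shifts or the eigenvalues. The solutions are exactly the laws obtained by distributing letters at random among the slots of a collection of molecules. They include the multivariate Krawtchouk and Hahn weights and the Fisher--Yates distribution, and they extend to families with an arbitrary number of continuous parameters.
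\end{abstract}

\section{Introduction and results}

Bochner \cite{Bo} determined the orthogonal polynomials which are eigenfunctions of a second order differential operator, and Lancaster \cite{La} studied the same question for difference operators. On a finite set of consecutive integers one finds the Krawtchouk and Hahn polynomials. Both questions have higher order versions. The differential one, due to Krall \cite{Kr}, has recently been solved by Castillo and Shapiro \cite{CS}. The discrete one, due to Askey \cite[p.~418]{BGR}, asks which measures appear when the operator may contain arbitrary shifts. Its first nonclassical solutions were found by Dur\'an \cite{Du1}. He later showed in \cite{Du2} that on a finite quadratic lattice there are solutions depending on any number of continuous parameters.

Much less is known in several variables. For second order differential operators, the plane was studied by Krall and Sheffer \cite{KS} and by Bakry, Orevkov and Zani \cite{BOZ}. For difference operators, the reference result is the classification of Iliev and Xu \cite{IX1} (see also \cite{Xu,IX2}). It rests on two restrictions: the shifts are $\pm e_i$ and $e_i-e_j$, and the eigenvalue depends only on the degree. In \cite[Remark 2.4]{IX1} they describe the classification obtained by adding just the shifts $\pm(e_i+e_j)$ as a much harder problem. Natural examples violate both restrictions. For instance, Simper \cite{Si} proved that random transpositions induce an operator on contingency tables whose eigenfunctions are orthogonal polynomials for the Fisher--Yates distribution.

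In this paper we remove both restrictions, in every dimension, for hypergeometric weights and operators with nonnegative quadratic coefficients.

Let $J$ be a finite set, whose elements we call species, and let $\NN=\{0,1,2,\dots\}$. Let $A$ be an integer matrix with columns $A_j$, $j\in J$, whose row space contains $(1,\dots,1)$, and let $z\in(0,\infty)^J$. We consider the measures
\begin{equation}\label{meas}
\rho_b=\sum_{u\in S_b}w(u)\delta_u,\qquad w(u)=\prod_{j\in J}\frac{z_j^{u_j}}{u_j!},\qquad S_b=\{u\in\NN^J:Au=b\}.
\end{equation}
They have finite support and live in $\dim\ker A$ variables. Up to normalization they are the $A$-hypergeometric distributions of \cite{TKT}, that is, the conditional laws of log-linear models \cite{DSt}. Write $\Pi_n(b)$ for the restrictions to $S_b$ of the polynomials of degree at most $n$. The orthogonal polynomials of degree $n$ are the elements of $\Pi_n(b)\ominus\Pi_{n-1}(b)$ in $L^2(\rho_b)$.

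Our operators have the form
\begin{equation}\label{oper}
D=\sum_{\nu\in V}r_\nu(u)(\Sh_\nu-I),\qquad \Sh_\nu p(u)=p(u+\nu),
\end{equation}
where $V=-V$ is any finite set of nonzero integer vectors in $\ker A$. We impose the following conditions.
\begin{itemize}
\item[(B1)] Each $r_\nu$ is a nonzero polynomial of degree at most two. It is nonnegative on $\NN^J$, and it vanishes at $u\in\NN^J$ if $u+\nu\notin\NN^J$.
\item[(B2)] $w(u)r_\nu(u)=w(u+\nu)r_{-\nu}(u+\nu)$ whenever $u,u+\nu\in\NN^J$.
\item[(B3)] $V$ spans $\ker A$.
\item[(B4)] For all $b$ and $n$, the space $\Pi_n(b)\ominus\Pi_{n-1}(b)$ has a basis of eigenfunctions of $D$.
\end{itemize}
Conditions (B1) and (B2) say that $D$ generates a Markov chain on $S_b$ and is symmetric in $L^2(\rho_b)$. Hence (B4) is equivalent to $D\Pi_n(b)\subset\Pi_n(b)$ for all $b$ and $n$. Condition (B3) only says that $A$ records all the linear quantities conserved by the shifts.

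To describe the solutions, take a finite set $C$ of \emph{cores}, finitely many disjoint finite \emph{alphabets} $\Sigma_\tau$ (possibly none), and numbers $m_{c\tau}\in\NN$. A molecule with core $c$ has $m_{c\tau}$ slots of type $\tau$, each holding a letter of $\Sigma_\tau$. If $\mu_a$ is the number of copies of the letter $a$, the possible molecules form the set
$$
E=\Big\{(c,\mu):c\in C,\ \mu_a\in\NN,\ \sum_{a\in\Sigma_\tau}\mu_a=m_{c\tau}\text{ for all }\tau\Big\}.
$$
We put $z^\circ_{c,\mu}=\prod_\tau m_{c\tau}!/\prod_a\mu_a!$. We say that $(A,z)$ is of \emph{exchange type} if, for some such data, there is a surjection $j\mapsto(c(j),\mu(j))$ from $J$ onto $E$ with two properties. First, the row space of $A$ is spanned by the functions $j\mapsto\delta_{c(j),c}$ and $j\mapsto\mu_a(j)$. Second, for some positive constants $\theta_c,\eta_a$,
\begin{equation}\label{exch}
\sum_{j\in J}z_j\,t_{c(j)}s^{\mu(j)}=\sum_{c\in C}\theta_ct_c\prod_\tau\Big(\sum_{a\in\Sigma_\tau}\eta_as_a\Big)^{m_{c\tau}}
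\end{equation}
as polynomials in the variables $t_c,s_a$. Our main result is the following.

\begin{theorem}\label{main}
For $A$ and $z$ as above, the following are equivalent.
\begin{itemize}
\item[(i)] There is an operator \eqref{oper} satisfying (B1)--(B4).
\item[(ii)] There is an operator \eqref{oper} satisfying (B1)--(B3) and $D\Pi_1(b)\subset\Pi_1(b)$ for all $b$.
\item[(iii)] $(A,z)$ is of exchange type.
\end{itemize}
\end{theorem}

The simplest cases are familiar. One core without slots gives the multinomial weight of the multivariate Krawtchouk polynomials. One alphabet and one slot in each core gives the Fisher--Yates distribution; with two letters this is the weight of the Hahn polynomials on polyhedra \cite{IX2}. One core with two slots of the same type gives the Hardy--Weinberg distribution \cite{Le}. In general $\rho_b$ is a coloured version of the configuration model of random graph theory \cite{Bol}.

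The theorem classifies the measures. We do not list all the operators for a given measure, and we do not treat infinite supports, coefficients of both signs, or coefficients of degree three or more. In particular, Theorem \ref{main} does not contain the classification in \cite{IX1}, where the form of the weight is not prescribed.

The paper is organized as follows. In Section \ref{spre} we translate (ii) into a property of a finite set of lattice points. In Section \ref{sex} we prove that (iii) implies (i), extending the construction in \cite{Si}. We also describe the eigenvalues, and we show that $b$ can be replaced by continuous parameters. The main work is the implication from (ii) to (iii), proved in Section \ref{scla}. It relies on a lemma, proved in Section \ref{sver}, which says that near a vertex of the convex hull of the columns of $A$ the operator can only move species along Demazure roots \cite{De}. That (i) implies (ii) is clear.

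\section{Preliminaries}\label{spre}

We write $[x]_k=x(x-1)\cdots(x-k+1)$ and $[u]_\xi=\prod_j[u_j]_{\xi_j}$. For an affine function $h$ and a vector $\alpha$, we write $\Delta_\alpha h$ for the constant $h(x+\alpha)-h(x)$.

\subsection{Reactions}

Let $D$ be as in (ii). Split $\nu\in V$ into its positive and negative parts, $\nu=\nu^+-\nu^-$. The sums of their entries satisfy $|\nu^+|=|\nu^-|$. By (B1), $r_\nu$ vanishes on the hyperplanes $u_j=s$, $0\le s<\nu_j^-$, so it is divisible by $[u]_{\nu^-}$. Thus there are two possibilities. If $|\nu^-|=1$, then $\nu=e_l-e_j$ with $A_l=A_j$. If $|\nu^-|=2$, then $r_\nu=k_\nu[u]_{\nu^-}$ with $k_\nu>0$, and (B2) becomes
\begin{equation}\label{bal}
k_\nu z^{\nu^-}=k_{-\nu}z^{\nu^+}.
\end{equation}

We now merge equal columns. Let $\A$ be the set of distinct columns of $A$, and for $k\in\A$ put $z_k=\sum_{A_j=k}z_j$. From here on, except in Section \ref{sex}, the letters $i,j,k,l$ denote points of $\A$. Let $R$ be the space of affine functions on $\A$, and let
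$$
U=R^\perp=\Big\{y\in\RR^\A:\sum_ky_k=0,\ \sum_ky_kk=0\Big\}.
$$
For a function $\varphi$ on $\A$ we write $\varphi[y]=\sum_k\varphi(k)y_k$.

A \emph{pair} is a multiset $p=\{j,k\}$ of points of $\A$. We put $y^p=y_jy_k$ and $\varphi(p)=\varphi(j)+\varphi(k)$. For pairs $p\ne p'$, let $\omega(p,p')$ be the sum of $k_\nu z^{\nu^-}$ over the shifts with $|\nu^-|=2$ for which merging sends $\nu^-$ to $p$ and $\nu^+$ to $p'$. By \eqref{bal}, $\omega(p,p')=\omega(p',p)\ge0$.

If $\omega(p,p')>0$, we call $p\leftrightarrow p'$ a \emph{reaction}. Its two sides have the same sum, and so they have no point in common. A function $\varphi$ is \emph{conserved} if $\varphi(p)=\varphi(p')$ for every reaction. Affine functions are conserved. Define the quadratic forms
\begin{equation}\label{defQ}
Q_\varphi(y)=\sum_{p,p'}\omega(p,p')\frac{y^p}{z^p}\big(\varphi(p')-\varphi(p)\big),
\end{equation}
and write $Q_i$ when $\varphi$ is the indicator of the point $i$.

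\begin{lemma}\label{lreac}
\begin{itemize}
\item[(a)] Each $Q_\varphi$ vanishes on $U$.
\item[(b)] Every conserved function is affine.
\item[(c)] If $y^p/z^p=y^{p'}/z^{p'}$ for every reaction $p\leftrightarrow p'$, then $Q_\varphi(y)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G=D\big(\sum_{j\in J}\varphi(A_j)u_j\big)$, a polynomial of degree at most two. If $\xi\in\ker A$ is an integer vector and the entries of $u\in\NN^J$ are large, then $u,u+\xi,u+2\xi$ lie in the same set $S_b$. There $G$ agrees with an affine function, so the quadratic part of $G$ vanishes at $\xi$. It therefore vanishes on $\ker A$. Given $y\in U$, the vector with entries $y_{A_j}z_j/z_{A_j}$, $j\in J$, lies in $\ker A$. The quadratic part of $G$ at this vector is $Q_\varphi(y)$, because the shifts with $|\nu^-|=1$ do not contribute to $G$. This proves (a).

If $\varphi$ is conserved, then $(\varphi(A_j))_{j\in J}$ is orthogonal to $V$, so (b) follows from (B3). Part (c) follows from the symmetry of $\omega$.
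\end{proof}

For a quadratic form $q$ we use the bilinear form $q(y,y')=q(y+y')-q(y)-q(y')$, and we abbreviate $q(j,k)=q(e_j,e_k)$. Two consequences of the definitions will be used repeatedly.
\begin{itemize}
\item If $q$ vanishes on $U$ and $u\in U$, then $k\mapsto q(u,e_k)$ is orthogonal to $U$, hence affine.
\item If $j,k\ne i$, then $Q_i(j,k)\ge0$, with strict inequality exactly when $\{j,k\}\leftrightarrow\{i,j+k-i\}$ is a reaction.
\end{itemize}

\subsection{Roots}

If $\A$ is a single point, then $(A,z)$ is of exchange type, with one core and no slots. So we assume that the convex hull $P$ of $\A$ has positive dimension. For each facet $F$ of $P$, let $h_F$ be the affine function which vanishes on $F$, is nonnegative on $P$, and whose increments along the lattice generated by $\A-\A$ form the group $\ZZ$. Put
$$
\ell=\sum_Fh_F.
$$
A vector $\alpha$ parallel to $P$ is a \emph{root} if there is an affine function $h$ such that
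\begin{equation}\label{root}
h(\A)\subset\NN,\qquad\Delta_\alpha h=-1,\qquad k+\alpha\in\A\ \text{ whenever }k\in\A,\ h(k)>0 .
\end{equation}
These are the Demazure roots of toric geometry. The next lemma is a known observation (compare \cite{De,Ni}).

\begin{lemma}\label{lroot}
Let $\alpha$ be a root. There is exactly one facet $F$ with $\Delta_\alpha h_F<0$, and the function in \eqref{root} is $h_F$. Moreover $\Delta_\alpha\ell\ge0$. If equality holds, there is a facet $F'$ with $\Delta_\alpha h_{F'}=1$, and $\Delta_\alpha h_G=0$ for every facet $G\neq F,F'$.
\end{lemma}

\begin{proof}
Since $h$ is not constant, $\alpha\in\A-\A$, so the numbers $\Delta_\alpha h_F$ are integers. As $P$ is bounded, at least one of them is negative and at least one is positive. Suppose $\Delta_\alpha h_F<0$. Then $k+\alpha\notin P$ for $k\in F$, so $h$ vanishes on $F\cap\A$ and $h=\kappa h_F$ for some $\kappa$. Since $h$ is integer valued on $\A$, $\kappa$ is an integer, and $\kappa\Delta_\alpha h_F=-1$ gives $\kappa=1$. All the assertions follow.
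\end{proof}

We write $h_\alpha=h_F$. When $\Delta_\alpha\ell=0$ we call $\alpha$ a \emph{level root}, with \emph{source} $F$ and \emph{target} $F'$. A level root is determined by its source and its target.

\section{The exchange weights}\label{sex}

In this section $(A,z)$ is of exchange type. Dividing $z_j$ by $\theta_{c(j)}\eta^{\mu(j)}$ multiplies $w$ by a constant on each $S_b$, so we may assume that $\theta_c=\eta_a=1$. We discard the alphabets for which all the $m_{c\tau}$ vanish. Prescribing $b=Au$ amounts to prescribing
$$
N_c=\sum_{c(j)=c}u_j,\qquad n_a=\sum_j\mu_a(j)u_j ,
$$
and these numbers are linked by
\begin{equation}\label{link}
\sum_{a\in\Sigma_\tau}n_a=M_\tau,\qquad\text{where }M_\tau=\sum_cm_{c\tau}N_c.
\end{equation}
By \eqref{exch}, the numbers $\zeta_j=z_j/z^\circ_{c(j),\mu(j)}$ form a probability distribution on the species lying over each element of $E$.

Take $N_c$ labelled molecules with core $c$, for each $c$, with labelled slots. A \emph{configuration} is obtained in two stages. First fill the slots with letters of the appropriate types, using $a$ exactly $n_a$ times. Then assign to each molecule a species lying over its core and its letter content. The weight of the configuration is the product of the corresponding numbers $\zeta_j$. Let $u_j$ be the number of molecules of species $j$.

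For two slots $x,x'$ of the same type, let $T_{xx'}$ be the Markov operator which exchanges their letters and then draws anew, according to $\zeta$, the species of the molecule or molecules containing them. For a molecule $X$, let $T_X$ only draw anew the species of $X$. Define
\begin{equation}\label{defL}
L=\sum_{\{x,x'\}}(T_{xx'}-I)+\sum_X(T_X-I).
\end{equation}

\begin{theorem}\label{tex}
The operator $L$ induces on the functions of $u$ an operator $D$ satisfying (B1)--(B4). If the map $J\to E$ is bijective, the eigenvalues of $D$ on $\Pi_n(b)$ have the form
\begin{equation}\label{eig}
\sum_\tau\Big(-|\lambda_\tau|M_\tau+\binom{|\lambda_\tau|}2+\operatorname{ct}(\lambda_\tau)\Big).
\end{equation}
Here $\lambda_\tau$ is a partition with $|\lambda_\tau|\le n\max_cm_{c\tau}$, and $\operatorname{ct}(\lambda)$ is the sum, over the boxes of $\lambda$, of the column index minus the row index.
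\end{theorem}

\begin{proof}
We proceed in three steps.

\step{1} \textit{Conditions (B1)--(B3) hold.}

The configurations with a given $u$ have total weight $w(u)\prod_cN_c!$. Summing over $u$ counts the fillings of the slots, and so
\begin{equation}\label{mass}
\sum_{u\in S_b}w(u)=\frac{\prod_\tau M_\tau!}{\prod_cN_c!\prod_an_a!}.
\end{equation}
Let $H$ be the group which permutes the molecules with the same core, and the slots of the same type inside each molecule. Its orbits are the level sets of $u$, and it commutes with $L$. Hence $L$ induces an operator $D$ of the form \eqref{oper}.

Each move involves one or two molecules, at a rate which depends only on their species. So $r_\nu$ is a combination of the polynomials $u_j$, $u_ju_k$ ($j\ne k$) and $u_j(u_j-1)$, with nonnegative coefficients independent of $b$. This gives (B1). Each $T_{xx'}$ and each $T_X$ is symmetric with respect to the weight of the configurations, which gives (B2). The moves connect all the configurations, because transpositions generate the symmetric group. Since every integer vector in $\ker A$ is a difference of two points of some $S_b$, (B3) follows.

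\step{2} \textit{Condition (B4) holds.}

Let $\mathcal P_n$ be the span of the functions of the configuration which depend on at most $n$ molecules. It contains $\Pi_n(b)$. If we average over $H$ the indicator that $n$ given molecules are in given states, we get a multiple of some $[u]_\xi$ with $|\xi|=n$. So $\Pi_n(b)$ is the space of $H$-invariant elements of $\mathcal P_n$, and it suffices to show that $L\mathcal P_n\subset\mathcal P_n$.

Let $g$ depend only on a set $\mathcal I$ of molecules. The terms of \eqref{defL} which do not involve $\mathcal I$ annihilate $g$, and those which involve only $\mathcal I$ give functions of $\mathcal I$. If $x$ is a slot in $\mathcal I$ and $x'$ is a slot outside $\mathcal I$ holding the letter $a$, then $(T_{xx'}-I)g=g_{x,a}$, where $g_{x,a}$ is a function of $\mathcal I$ independent of $x'$. The number of such slots $x'$ is $n_a$ minus the number of copies of $a$ in $\mathcal I$. Hence $Lg$ depends only on $\mathcal I$.

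\step{3} \textit{The eigenvalues.}

If $J\to E$ is bijective, then $L$ is the sum over $\tau$ of the operators $\sum((x\,x')-I)$, where $(x\,x')$ runs over the transpositions of the $M_\tau$ slots of type $\tau$. By Frobenius' formula (see \cite{DSh}), the sum of the transpositions of $S_M$ acts as $\operatorname{ct}(\Lambda)$ on the irreducible representation indexed by $\Lambda$. A function of $n$ molecules is invariant under the permutations of all but at most $n\max_cm_{c\tau}$ slots of type $\tau$. By the branching rule, it involves only partitions $\Lambda=(M_\tau-|\lambda|,\lambda)$ with $|\lambda|\le n\max_cm_{c\tau}$. Finally,
$$
\operatorname{ct}(\Lambda)-\binom{M_\tau}2=-|\lambda|M_\tau+\binom{|\lambda|}2+\operatorname{ct}(\lambda).\qedhere
$$
\end{proof}

The integers $N_c$ and $n_a$ can be replaced by continuous parameters. For $\xi\in\NN^J$, write $N_c(\xi)$, $n_a(\xi)$, $M_\tau(\xi)$ for the values of these linear forms at $\xi$.

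\begin{corollary}\label{ccont}
Assume that $J\to E$ is bijective. Let $b=(N_c,n_a)$ be complex numbers satisfying \eqref{link}, with $M_\tau\notin\NN$. Then
\begin{equation}\label{mom}
\langle\rho_b,[u]_\xi\rangle=z^\xi\,\frac{\prod_c[N_c]_{N_c(\xi)}\prod_a[n_a]_{n_a(\xi)}}{\prod_\tau[M_\tau]_{M_\tau(\xi)}}
\end{equation}
defines a linear functional on the polynomials on the affine space $Au=b$. For $b$ outside a countable union of hypersurfaces, this functional has a basis of orthogonal polynomials with nonzero norms, compatible with the degree, which are eigenfunctions of $D$ with eigenvalues of the form \eqref{eig}.
\end{corollary}

\begin{proof}
Fix $n$, and consider the points $b=Au$ with $u\in\NN^J$ having large entries. They are Zariski dense in the parameter space. For them, no nonzero polynomial of degree at most $n+2$ on the affine space vanishes on $S_b$. Moreover, by \eqref{mass}, formula \eqref{mom} gives the factorial moments of the normalized measure \eqref{meas}.

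Hence the following statements, which in each degree are identities between rational functions of $b$, hold for all the parameters:
\begin{itemize}
\item the functional annihilates the multiples of the entries of $Au-b$;
\item $D$ is symmetric and does not raise the degree;
\item on polynomials of degree at most $n$, $D$ is annihilated by the product of the operators $D-\lambda(b)$, where $\lambda(b)$ runs over the distinct polynomials \eqref{eig}.
\end{itemize}
The Gram determinant in degree at most $n$ is a nonzero rational function of $b$, since it does not vanish at the points above. Exclude, for all $n$, its zeros and the parameters at which two distinct polynomials \eqref{eig} agree. Then each space of orthogonal polynomials is nondegenerate and invariant under $D$, and $D$ is diagonalizable on it. Its eigenspaces are mutually orthogonal, hence nondegenerate, and so they have orthogonal bases.
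\end{proof}

The number of continuous parameters is $|C|+\sum_\tau(|\Sigma_\tau|-1)$. Two cores with one slot each and two letters give the weight $\binom{N_1}x\binom{N_2}{n_1-x}$. For $N_1=-\alpha-1$, $N_2=-\beta-1$ and $n_1=N$, this is the Hahn weight with parameters $\alpha,\beta,N$.

\begin{remark}
Here is an example in two variables. Take $N$ molecules with one core, three slots and two letters, and let $u_j$ count the molecules with $j$ copies of the first letter. Put $x=u_0$ and $y=u_3$, so that
$$
u_1=2N-n_1-2x+y,\qquad u_2=n_1-N+x-2y.
$$
The weight is $3^{u_1+u_2}/(x!\,y!\,u_1!\,u_2!)$, and
\begin{align*}
D={}&2u_1(u_1-1)(\Sh_{(1,0)}-I)+6xu_2(\Sh_{(-1,0)}-I)\\
&+2u_2(u_2-1)(\Sh_{(0,1)}-I)+6yu_1(\Sh_{(0,-1)}-I)\\
&+u_1u_2(\Sh_{(1,1)}-I)+9xy(\Sh_{(-1,-1)}-I).
\end{align*}
The eigenvalues have the form $-j(3N+1-j)$. A direct computation shows that the two eigenvalues in degree one correspond to $j=2$ and $j=3$, so the eigenvalue does not depend only on the degree.
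\end{remark}

\section{The classification}\label{scla}

We now prove that (ii) implies (iii), with the notation of Section \ref{spre}. We use the following lemma, whose proof is postponed to Section \ref{sver}.

\begin{lemma}\label{lver}
For each vertex $v$ of $P$ there are a finite set $\Omega_v$ of roots with $v+\Omega_v\subset\A$, numbers $\kappa_\alpha>0$ and an affine function $g$ such that
\begin{equation}\label{dec}
Q_v(y)=\sum_{\alpha\in\Omega_v}\kappa_\alpha\,y_{v+\alpha}\,h_\alpha[y]-y_v\,g[y].
\end{equation}
\end{lemma}

We fix one such expression for each vertex, and call the roots in $\Omega_v$ \emph{active at} $v$. Comparing the coefficients of $y_jy_k$, $j,k\ne v$, in \eqref{dec} gives two facts.
\begin{itemize}
\item[(V1)] If $\{j,k\}\leftrightarrow\{v,l\}$ is a reaction, then $j-v$ or $k-v$ is active at $v$.
\item[(V2)] If $\alpha$ is active at $v$, $k\ne v$ and $h_\alpha(k)>0$, then $\{v+\alpha,k\}\leftrightarrow\{v,k+\alpha\}$ is a reaction.
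\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{tex}, it only remains to derive (iii) from (ii). Let $W$ be the real span of the level roots which are active at some vertex. Add to $\ell$ a small generic affine function which is constant along $W$. By Lemma \ref{lroot}, we obtain an affine function $\tilde\ell$ such that:
\begin{itemize}
\item for $j,k\in\A$, $\tilde\ell(j)=\tilde\ell(k)$ if and only if $j-k\in W$;
\item $\Delta_\alpha\tilde\ell\ge0$ for every active root $\alpha$, with equality if and only if $\alpha$ is a level root.
\end{itemize}
Let $\A_1,\dots,\A_r$ be the level sets of $\tilde\ell$ in $\A$, in decreasing order of $\tilde\ell$, and let $\chi_c$ be the indicator of $\A_c$. These sets will be the cores. We proceed in four steps.

\step{1} \textit{Each $\chi_c$ is affine.}

Assume that $\chi_1,\dots,\chi_{c-1}$ are affine. The convex hull of $\A_c\cup\dots\cup\A_r$ is then a face of $P$, and $\A_c$ is the subset on which $\tilde\ell$ is maximal. So every point of $\A_c$ is a convex combination of vertices of $P$ lying in $\A_c$.

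Call a reaction \emph{bad} if it does not conserve $\chi_c$. By Lemma \ref{lreac}(b), it suffices to show that there are no bad reactions.

Suppose one side of a reaction contains a point of $\A_d$ with $d<c$. Then so does the other side, since $\chi_d$ is conserved. The two remaining points have the same value of $\tilde\ell$, so the reaction is not bad. Thus a bad reaction involves only points of $\A_c\cup\dots\cup\A_r$. If one of its sides had both points in $\A_c$, so would the other. Hence a bad reaction has the form
\begin{equation}\label{bad}
\{j,k\}\leftrightarrow\{i,l\},\qquad j\in\A_c,\qquad\tilde\ell(k)<\tilde\ell(i),\tilde\ell(l)<\tilde\ell(j).
\end{equation}
Here $j$ is not a vertex. Otherwise, by (V1), $i-j$ or $l-j$ would be an active root along which $\tilde\ell$ decreases.

Put $q=Q_{\chi_c}$. For $j\in\A_c$ and $k\in\A$, formula \eqref{defQ} shows that $q(j,k)\le0$, with strict inequality exactly when there is a reaction \eqref{bad} with these $j$ and $k$. In particular $q(v,\cdot)=0$ for every vertex $v\in\A_c$.

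Fix $j\in\A_c$ and write $j=\sum_v\beta_vv$ as a convex combination of such vertices. Then $u=e_j-\sum_v\beta_ve_v\in U$, so the function
$$
x(k)=-q(j,k)=-q(u,e_k)
$$
is affine. It is nonnegative, and $x(j)=0$. Suppose that $x\ne0$, and choose $k$ with $x(k)>0$ and $\tilde\ell(k)$ as large as possible. There is a reaction \eqref{bad}, and
$$
x(i)+x(l)=x(j)+x(k)>0.
$$
Since $\tilde\ell(i),\tilde\ell(l)>\tilde\ell(k)$, this contradicts the choice of $k$. So $x=0$ for every $j\in\A_c$, and there are no bad reactions.

\step{2} \textit{The alphabets and the slots.}

Call a facet a \emph{letter} if it is the source or the target of an active level root. Join the source and the target of each such root by an edge, and let the alphabets $\Sigma_\tau$ be the connected components of the resulting graph.

The map $\delta\mapsto(\Delta_\delta h_F)_F$ is injective on the vectors parallel to $P$. By Lemma \ref{lroot} and connectedness, it sends $W$ onto the space of vectors which are supported on the letters and have sum zero on each alphabet.

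For $k\in\A$ and a letter $a$, put $\mu_a(k)=h_a(k)\in\NN$. It follows that $\sum_{a\in\Sigma_\tau}\mu_a(k)$ has a constant value $m_{c\tau}$ on $\A_c$, and that $\mu$ is injective on $\A_c$. It also follows that any affine function differs from a linear combination of the $h_a$ by a function which is constant on each $\A_c$. By Step 1, $R$ is therefore spanned by the functions $\chi_c$ and $h_a$.

Let $k\in\A_c$. The affine function $\chi_c$ is constant along $W$, so the face $\{\chi_c=1\}$ of $P$ is $P\cap(k+W)$. On $k+W$ the functions $h_F$ other than the $h_a$ are constant. So, in the coordinates $\mu_a$, this face is the product of simplices
$$
\mu_a\ge0,\qquad\sum_{a\in\Sigma_\tau}\mu_a=m_{c\tau}.
$$
Its vertices, in which all the slots of each type hold a single letter, are vertices of $P$ and belong to $\A_c$. Define
$$
f_c(s)=\sum_{k\in\A_c}z_ks^{\mu(k)},\qquad \partial_a=\frac{\partial}{\partial s_a}.
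$$
The polynomial $f_c$ is homogeneous of degree $m_{c\tau}$ in the variables of $\Sigma_\tau$.

\step{3} \textit{If $\alpha$ is an active level root with source $a$ and target $a'$, there is $\eta>0$ such that $(\partial_{a'}-\eta\partial_a)f_d=0$ for all $d$.}

Among the vertices at which $\alpha$ is active, choose $v\in\A_c$ with $c$ as small as possible.

First let $d<c$. We claim that $f_d$ does not involve the alphabet of $a$, so that the equation for $f_d$ is trivial. Otherwise, by Step 2, there is a vertex $v'\in\A_d$ with $h_a(v')>0$. By (V2), $\{v+\alpha,v'\}\leftrightarrow\{v,v'+\alpha\}$ is a reaction. By (V1) at $v'$, either $v-v'$ or $\alpha$ is active at $v'$. The first is impossible because $\tilde\ell(v)<\tilde\ell(v')$, and the second contradicts the choice of $v$.

Now we treat $d\ge c$. For each $\tau$ with $m_{c\tau}>0$, let $a_\tau$ be the letter filling the slots of type $\tau$ of $v$. For the other $\tau$, choose $a_\tau\in\Sigma_\tau$ arbitrarily. Let $\Omega$ be the set of level roots active at $v$. For $\beta\in\Omega$, write $a(\beta)$ for its source and $a'(\beta)$ for its target. Since $h_\beta(v)=h_\beta(v+\beta)+1>0$, the source is one of the $a_\tau$. Consequently the targets are distinct, and none of them is one of the $a_\tau$.

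Evaluate \eqref{dec} at the point given by $y_k=z_kt_ds^{\mu(k)}$ for $k\in\A_d$, with $t_d=0$ for $d<c$. The left hand side vanishes by Lemma \ref{lreac}(c), because the $\chi_d$ and the $h_a$ are conserved. The active roots outside $\Omega$ increase $\tilde\ell$, so their terms vanish too. Write $g=\sum_dg_d\chi_d+\sum_eg_eh_e$, where $e$ runs over the letters. We may take $g_{a_\tau}=0$, since $\sum_{e\in\Sigma_\tau}h_e=\sum_dm_{d\tau}\chi_d$. Dividing by $y_v$ and taking the coefficient of $t_d$, we get for $d\ge c$
\begin{equation}\label{pde}
\sum_{\beta\in\Omega}\kappa_\beta\frac{z_{v+\beta}}{z_v}\,s_{a'(\beta)}\partial_{a(\beta)}f_d=\Big(g_d+\sum_eg_es_e\partial_e\Big)f_d .
\end{equation}

We determine the constants on the right by comparing coefficients. By Step 2, all the monomials used below do occur in the relevant $f_d$.
\begin{itemize}
\item The monomial $\prod_\tau s_{a_\tau}^{m_{d\tau}}$ gives $g_d=0$.
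\item Let $e\in\Sigma_\tau\setminus\{a_\tau\}$ be a letter which is not a target. Replacing $s_{a_\tau}$ by $s_e$ in the previous monomial gives $g_em_{d\tau}=0$. So the term with $g_e$ can be omitted for every $d\ge c$.
\item Let $\beta\in\Omega$, with $a(\beta)\in\Sigma_\tau$. For $d=c$, the monomial $s^{\mu(v+\beta)}$ gives $g_{a'(\beta)}=\kappa_\beta m_{c\tau}>0$.
\end{itemize}
Thus \eqref{pde} becomes
$$
\sum_{\beta\in\Omega}g_{a'(\beta)}\,s_{a'(\beta)}\big(\partial_{a'(\beta)}-\eta_\beta\partial_{a(\beta)}\big)f_d=0,\qquad\eta_\beta=\frac{\kappa_\beta z_{v+\beta}}{g_{a'(\beta)}z_v}>0.
$$
Take $s_{a_\tau}+\sum_{a(\beta)=a_\tau}\eta_\beta s_{a'(\beta)}$ as a new variable in place of $s_{a_\tau}$, and keep the other variables. The operator in parentheses becomes the partial derivative with respect to $s_{a'(\beta)}$. The whole operator then multiplies each monomial by a combination, with positive coefficients, of its degrees in the variables $s_{a'(\beta)}$. So in the new variables $f_d$ does not depend on any $s_{a'(\beta)}$. Taking $\beta=\alpha$ completes Step 3.

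\step{4} \textit{Conclusion.}

Choose a spanning tree in each alphabet. There are numbers $\eta_a>0$ such that, along each edge of these trees, $\eta_{a'}/\eta_a$ is the constant given by Step 3. The corresponding vector fields $\partial_{a'}-(\eta_{a'}/\eta_a)\partial_a$ span the common kernel of the linear forms $\sum_{a\in\Sigma_\tau}\eta_as_a$, and they annihilate every $f_c$. Hence $f_c$ is a polynomial in these forms. By homogeneity,
$$
f_c=\theta_c\prod_\tau\Big(\sum_{a\in\Sigma_\tau}\eta_as_a\Big)^{m_{c\tau}},\qquad\theta_c>0 .
$$
In particular, $\mu(\A_c)$ is the set of all possible letter contents of the core $c$. Send a species whose column is $k\in\A_c$ to $(c,\mu(k))$. This is a surjection onto $E$ which satisfies \eqref{exch}, and the row space of $A$ has the required form by Step 2.
\end{proof}

We close the section with three remarks.

\begin{remark}
Hypothesis (ii) was used only to prove Lemma \ref{lreac}(a). For that it is enough to have $D\Pi_1(b)\subset\Pi_1(b)$ for a single $b$, provided that no nonzero polynomial of degree at most two on the affine space $Au=b$ vanishes on $S_b$.
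\end{remark}

\begin{remark}
An operator satisfying (B1) and (B2) is the generator of a mass-action reaction network with detailed balance, in which one or two molecules turn into the same number of molecules. Condition (ii) says that the equations for the means close on each stoichiometric class. If the conservation laws are not used, such a closure occurs only for linear rates \cite{BDP}. Theorem \ref{main} determines the conservation laws and the equilibria of the networks in which it does occur.
\end{remark}

\begin{remark}
The condition is easy to test. For $2\times2$ tables with fixed margins, all four species are vertices, so $z^\circ=1$ and \eqref{exch} forces $z_{11}z_{22}=z_{12}z_{21}$. Thus the noncentral hypergeometric distribution is excluded.

Next, let the columns and the weights be the exponents and the coefficients of $(1+s)(1+s+t)^2$ (with a row of ones added to $A$). This model has a rational maximum likelihood estimator \cite{GS}, but it is not of exchange type. Indeed, $\A$ has a point in the interior of $P$, which rules out having two or more cores. With one core, $P$ would be a product of simplices, whereas it is a trapezoid.
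\end{remark}

\section{The operator at a vertex}\label{sver}

\begin{proof}[Proof of Lemma \ref{lver}]
After a translation we may assume that $v=0$. Put $\A^*=\A\setminus\{0\}$. Let $\Gamma$ be the graph on $\A^*$, with loops allowed, in which $\{j,k\}$ is an edge if $Q_0(j,k)>0$. This means that $\{j,k\}\leftrightarrow\{0,j+k\}$ is a reaction, and in particular that $j+k\in\A$. If $\Gamma$ has no edges, then no reaction involves $0$ and $Q_0=0$. So assume that $\Gamma$ has an edge. We proceed in four steps.

\step{1} \textit{There is a set $B\subset\A^*$ which meets every edge of $\Gamma$ and contains no sum of two points of $\A^*$.}

Choose a linear form $\gamma$ which is injective on $\A$ and positive on $\A^*$. Let $B$ consist of the points $k\in\A^*$ which are not in the linear span of the points $k'\in\A$ with $\gamma(k')<\gamma(k)$. The second property is clear.

Suppose that $\{j,k\}$ is an edge with $j,k\notin B$, and put $l=j+k$. There is $u\in U$ with $u_j=1$ whose other nonzero entries are at points $j'$ with $\gamma(j')<\gamma(j)$. Let $u'\in U$ be the analogous vector for $k$. By Lemma \ref{lreac}(a),
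$$
0=Q_l(u,u')=\sum_{j',k'}u_{j'}u'_{k'}Q_l(j',k').
$$
In a nonzero term we have $j',k'\ne l$, and hence $j'+k'-l\in\A$. This gives $\gamma(j')+\gamma(k')\ge\gamma(j)+\gamma(k)$, which forces $j'=j$ and $k'=k$. So $Q_l(j,k)=0$. But $\{j,k\}\leftrightarrow\{0,l\}$ is a reaction, a contradiction.

\step{2} \textit{Reduction to two cases.}

We prove that an expression \eqref{dec} exists for every quadratic form $q$ with the following properties: $q$ vanishes on $U$, and for $j,k\in\A^*$ the number $q(j,k)$ is nonnegative, and is zero unless $\{j,k\}$ is an edge of $\Gamma$. The form $Q_0$ is one of them. We use induction on the number of edges of the graph $\Gamma(q)\subset\Gamma$ defined by $q(j,k)>0$.

Let $K\subset B$ be a minimal set meeting every edge of $\Gamma(q)$. Put $K_0=K\cup\{0\}$ and $O=\A\setminus K_0$. By minimality, each $\alpha\in K$ is joined in $\Gamma(q)$ to some point of $O\cup\{\alpha\}$. By Step 1,
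\begin{equation}\label{sum}
j,k\in\A^*\text{ and }j+k\in\A\quad\Longrightarrow\quad j+k\in O.
\end{equation}

Let $R_0$ be the space of affine functions which vanish on $O$. If $x\in R_0$ and $\{j,k\}$ is an edge of $\Gamma$, then \eqref{sum} gives $x(j)+x(k)=x(0)$. Hence, for $\alpha\in K$, we have $x(\alpha)=x(0)$ if $\alpha$ has a neighbour in $O$, and $x(\alpha)=x(0)/2$ otherwise. So either $R_0=0$, and then we put $x=0$, or $R_0$ is spanned by a function $x$ with $x(0)=1$. If $K$ is empty, any edge of $\Gamma$ shows that $R_0=0$.

Since $q(j,k)=0$ for $j,k\in O$, the form $q$ lies in the ideal generated by the $y_\alpha$, $\alpha\in K_0$. Since it vanishes on $U$, it also lies in the ideal generated by the linear forms $h[y]$, $h\in R$. The two spaces of generators intersect in $\{h[y]:h\in R_0\}$. Choosing a basis of linear forms adapted to them, we find
\begin{equation}\label{rep}
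q(y)=\sum_{\alpha\in K_0}y_\alpha\,g_\alpha[y]+x[y]\,\psi[y],
\end{equation}
where the $g_\alpha$ are affine and $\psi$ is some function on $\A$.

Suppose that $x\ne0$ and that some $\alpha\in K$ has no neighbour in $O$. Then $0=q(\alpha,k)=g_\alpha(k)+\psi(k)/2$ for $k\in O$. So $\psi$ is the sum of an affine function and a function supported on $K_0$, and the last term of \eqref{rep} can be absorbed in the sum. We are left with two cases: either \eqref{rep} holds without its last term, or $K\ne\emptyset$ and $x$ is the indicator of $K_0$.

\step{3} \textit{The case $q=\sum_{\alpha\in K_0}y_\alpha g_\alpha[y]$.}

It suffices to show that each $\alpha\in K$ is a root and that $g_\alpha$ is a positive multiple of $h_\alpha$. For $\alpha,\beta\in K$ and $k\in O$ we have
$$
q(\alpha,k)=g_\alpha(k),\qquad q(\alpha,\beta)=g_\alpha(\beta)+g_\beta(\alpha).
$$
Thus $g_\alpha$ is nonnegative on $O\cup\{\alpha\}$ and positive somewhere on this set. Moreover, if $g_\alpha(k)>0$ at a point $k$ of this set, then $k+\alpha\in O$ by \eqref{sum}. So a string $k,k+\alpha,k+2\alpha,\dots$ stays in $\A$ until $g_\alpha$ takes the value zero, which must happen since $\A$ is finite.

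It follows that $\kappa_\alpha=-\Delta_\alpha g_\alpha$ is positive, and that $h_\alpha=g_\alpha/\kappa_\alpha$ takes values in $\NN$ on $O\cup\{\alpha\}$. Also $h_\alpha(0)=h_\alpha(\alpha)+1$ is a positive integer, and $0+\alpha\in\A$. So \eqref{root} holds at all the points of $O\cup\{0,\alpha\}$.

It remains to check \eqref{root} at the points $\beta\in K\setminus\{\alpha\}$. If $\alpha+\beta\in\A$, then $\alpha+\beta\in O$ and $h_\alpha(\beta)=h_\alpha(\alpha+\beta)+1\in\NN$, as required. If $\alpha+\beta\notin\A$, then
$$
\kappa_\alpha h_\alpha(\beta)+\kappa_\beta h_\beta(\alpha)=q(\alpha,\beta)=0,
$$
and we must show that both terms vanish. Suppose not. Exchanging $\alpha$ and $\beta$ if necessary, we have $h_\beta(\alpha)<0<h_\alpha(\beta)$. Then $\Delta_\alpha h_\beta=h_\beta(\alpha)-h_\beta(0)<0$.

If $h_\alpha(\alpha)>0$, then $2\alpha\in O$ and $h_\beta(2\alpha)<0$, which is impossible. Hence $h_\alpha(\alpha)=0$ and $h_\alpha(0)=1$, and there is $k\in O$ with $h_\alpha(k)>0$. Since $k+\alpha\in O$, we get $h_\beta(k)>h_\beta(k+\alpha)\ge0$. Therefore $k+\beta\in O$, so that $\Delta_\beta h_\alpha$ is an integer. Furthermore, $k'=k+h_\beta(k)\beta$ lies in $O$ and $h_\beta(k')=0$. As $h_\beta(k'+\alpha)<0$, the point $k'+\alpha$ is not in $O$, and so $h_\alpha(k')=0<h_\alpha(k)$. Thus $\Delta_\beta h_\alpha\le-1$, and
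$$
h_\alpha(\beta)=h_\alpha(0)+\Delta_\beta h_\alpha\le0,
$$
a contradiction.

\step{4} \textit{The case where $K\ne\emptyset$ and $x$ is the indicator of $K_0$.}

Let $\alpha,\beta\in K$, possibly equal. Since $x$ is affine, $x(\alpha+\beta)=1$. By \eqref{sum}, $\alpha+\beta\notin\A$, and so $q(\alpha,\beta)=0$. Put $G=g_\alpha-g_\beta$. From \eqref{rep},
$$
0=q(e_\alpha-e_\beta,e_\alpha-e_\beta)=2\big(G(\alpha)-G(\beta)\big),
$$
so that $\Delta_\alpha G=\Delta_\beta G$. Also from \eqref{rep},
$$
G(k)=q(\alpha,k)-q(\beta,k),\qquad k\in O.
$$
If $G(k)>0$ for some $k\in O$, then $q(\alpha,k)>0$ and $k+\alpha\in O$. This forces $\Delta_\alpha G<0$, since otherwise we could add $\alpha$ indefinitely. In the same way, if $G(k)<0$ for some $k\in O$, then $\Delta_\beta G>0$. Hence $G$ does not change sign on $O$. In other words, the functions $q(\alpha,\cdot)$, $\alpha\in K$, are totally ordered on $O$.

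Let $q(\alpha_0,\cdot)$ be the smallest of them, and define
$$
q'(y)=q(y)-\sum_{k\in O}q(\alpha_0,k)\,y_k\,x[y].
$$
If $k\in O$ and $q(\alpha_0,k)>0$, then $q(\alpha,k)>0$ for all $\alpha\in K$, and so $k+K_0\subset\A$. As $\Delta_kx=-1$, the point $k$ is a root with $h_k=x$. Thus the terms we have subtracted are of the kind allowed in \eqref{dec}.

The form $q'$ vanishes on $U$, because $x$ is affine. On $\A^*\times\A^*$ it differs from $q$ only in the entries
$$
q'(\alpha,k)=q(\alpha,k)-q(\alpha_0,k)\ge0,\qquad\alpha\in K,\ k\in O.
$$
So $q'$ has the properties listed in Step 2. Its graph is contained in $\Gamma(q)$, and it has lost the edges at $\alpha_0$, of which there was at least one. By induction $q'$ has an expression \eqref{dec}, and hence so does $q$. (If a root occurs twice, the two terms can be added, by Lemma \ref{lroot}.)
\end{proof}

\bigskip

\noindent\textit{Mathematics Subject Classification}: 33C50, 42C05, 39A14, 60J27, 14M25.

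\noindent\textit{Key words and phrases}: Discrete orthogonal polynomials in several variables. Bochner problem. Hahn polynomials. Hypergeometric distributions. Demazure roots.

\end{document}
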